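\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cmll}

\newcommand{\LLm}{\ensuremath{\mu\mathsf{LL}_\Box^\infty}}
\newcommand{\LKm}{\ensuremath{\mu\mathsf{LK}_\Box^\infty}}
\newcommand{\LLi}{\ensuremath{\mu\mathsf{LL}^\infty}}
\newcommand{\MALLi}{\ensuremath{\mu\mathsf{MALL}^\infty}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\st}[1]{\textnormal{(\textsf{#1})}}
\newcommand{\rl}[2]{\dfrac{#1}{#2}}

\begin{document}

\title{Cut-elimination for the modal $\mu$-calculus:\\ a game on the cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bauer and Saurin proved syntactic cut-elimination for the non-wellfounded
modal $\mu$-calculus \LKm{} and for its linear refinement \LLm{}, through a
chain of translations that ends at the cut-elimination theorem for \MALLi{}.
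We give a short direct proof of both results. The cut formulas met during
reduction are the positions of a two-player game. Determinacy of this game
singles out a branch of the original proof whose valid thread cannot stay
inside the cuts, and this one thread gives both productivity and validity.
No translation and no earlier cut-elimination theorem is used.
\end{abstract}

\section{Introduction}

\paragraph{Cuts in the modal $\mu$-calculus.}
Non-wellfounded proofs for Kozen's modal $\mu$-calculus~\cite{Kozen} go back
to Niwi\'nski and Walukiewicz~\cite{NW}. Such a proof may have infinite
branches, provided that each of them carries a valid thread. To eliminate cuts
syntactically one must therefore show that reduction converges, and that its
limit is valid. The arguments we know of are of two kinds.
\begin{itemize}
\item Some reach the full calculus through linear logic. Bauer and
Saurin~\cite{BS} translate \LKm{} into a linear system \LLm{}, and \LLm{} into
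\LLi{}. Saurin~\cite{Saurin} translates \LLi{} into \MALLi{}, for which Baelde,
Doumane and Saurin~\cite{BDS}, extending~\cite{FS}, prove cut-elimination by
means of a truncated truth semantics. Reductions, fairness and validity have to
be carried along the translations. A generalisation to other exponentials also
proceeds by translation~\cite{BS2}. Curzi and Leigh~\cite{CL} recently reproved
cut-elimination for \MALLi{} with reducibility candidates, and rely on
embeddings for other logics.
\item Others are direct but treat a fragment, such as a constructive
fragment~\cite{ALM} or the alternation-free one~\cite{AK}. Afshari and
Kloibhofer~\cite{AK} point out the interest of a direct proof for the full
calculus.
\end{itemize}

\paragraph{Truth values for cut formulas.}
The difficulty is that a branch of the input may owe its validity to a thread
of cut formulas, which leaves nothing in the output. Our starting point is the
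idea of~\cite{BDS}: give the cut formulas truth values that depend on the
reduction, and argue as for soundness. As in the usual soundness
argument~\cite{NW}, we follow a refuting strategy up the proof. As
in~\cite{CL}, where the notion is credited to earlier work of Afshari and
Leigh, the goal is to find a valid \emph{external} thread.

What we add is a game played on the reduction itself. A multicut is a tree, and
each step happens at some vertex of this tree. Of the two sides of a cut, the
one farther from that vertex belongs to Refuter and the nearer one to Verifier.
This convention ignores the connectives, so it handles tensors, duplication,
erasure and modalities in the same way.

\paragraph{Contributions.}
We reprove both cut-elimination theorems of~\cite{BS}. Every fair reduction
sequence of \LLm{} converges to a cut-free valid proof
(Theorem~\ref{thm:LL}), and \LKm{} is infinitary weakly normalising, here by an
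explicit strategy (Theorem~\ref{thm:LK}). The second result does not depend on
the first. Apart from K\"onig's lemma and the finiteness of the
Fischer--Ladner closure, we use only the determinacy of Muller games, whose
short classical proof is recalled in the appendix.

Section~\ref{sec:systems} presents the calculi and their reductions.
Section~\ref{sec:game} contains the game argument, which is common to both.
Sections~\ref{sec:LL} and~\ref{sec:LK} check its hypothesis for \LLm{} and
\LKm{}.

\section{Non-wellfounded proof systems and multicuts}\label{sec:systems}

\subsection{The calculi \LLm{} and \LKm{}}

\subsubsection{Formulas.}
The pre-formulas of \LLm{} are built from atoms $a$ and variables $X$:
\begin{align*}
F,G ::={}& a \mid X \mid \mu X.F \mid \nu X.F \mid F^\perp \mid F\multimap G
 \mid F\with G \mid F\oplus G \mid \top \mid 0 \mid \Box F \mid \lozenge F\\
 &\mid F\otimes G \mid F\parr G \mid 1 \mid \bot \mid \oc F \mid \wn F .
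\end{align*}
A \emph{formula} is a closed pre-formula in which every bound variable occurs
only positively under its binder. Polarity is reversed by $(-)^\perp$ and on
the left of $\multimap$. The formulas of \LKm{} are those that use only the
first line. Thus we write $\multimap,\with,\oplus,\top,0$ for the classical
$\to,\land,\lor,\mathsf T,\mathsf F$, which have the same rules.

\subsubsection{Sequent calculus.}
Sequents are two-sided and exchange is implicit. An occurrence of a formula in
a sequent is \emph{$\wn$-like} if it is $\wn F$ or $\lozenge F$ on the right,
or $\oc F$ or $\Box F$ on the left. It is \emph{$\oc$-like} if it is one of
these on the opposite side. The rules are in Fig.~\ref{fig:rules}, with the
usual principal formulas and ancestor relation. Weakening and contraction apply
to $\wn$-like occurrences in \LLm{}, and to all occurrences in \LKm{}.

\begin{figure}[t]
\centering\small
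\emph{Axiom, cut, and the structural rules (weakening, contraction)}
\[
\rl{}{F\vdash F}\qquad
\rl{\G\vdash F,\D\quad \G',F\vdash\D'}{\G,\G'\vdash\D,\D'}\qquad
\rl{\G\vdash\D}{\G\vdash F,\D}\qquad
\rl{\G\vdash F,F,\D}{\G\vdash F,\D}
\]
\emph{Plain logical rules} ($\sigma\in\{\mu,\nu\}$; the rule for $\wn$ is
\emph{dereliction})
\begin{gather*}
\rl{\G\vdash F,\D\quad\G'\vdash G,\D'}{\G,\G'\vdash F\otimes G,\D,\D'}\qquad
\rl{\G\vdash F,G,\D}{\G\vdash F\parr G,\D}\qquad
\rl{}{\vdash 1}\qquad
\rl{\G\vdash\D}{\G\vdash\bot,\D}\\[1ex]
\rl{\G\vdash F,\D\quad\G\vdash G,\D}{\G\vdash F\with G,\D}\qquad
\rl{\G\vdash F_i,\D}{\G\vdash F_1\oplus F_2,\D}\qquad
\rl{}{\G\vdash\top,\D}\qquad
\rl{\G,F\vdash\D}{\G\vdash F^\perp,\D}\\[1ex]
\rl{\G,F\vdash G,\D}{\G\vdash F\multimap G,\D}\quad
\rl{\G\vdash F,\D\quad\G',G\vdash\D'}{\G,\G',F\multimap G\vdash\D,\D'}\quad
\rl{\G\vdash F[\sigma X.F/X],\D}{\G\vdash\sigma X.F,\D}\quad
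\rl{\G\vdash F,\D}{\G\vdash\wn F,\D}
\end{gather*}
\emph{Box logical rules (promotion, modal rule)}
\[
\rl{\G\vdash F,\D}{\G\vdash\oc F,\D}\ \ (\G,\D\text{ all $\wn$-like})\qquad\qquad
\rl{\G\vdash F,\D}{\Box\G\vdash\Box F,\lozenge\D}
\]
\caption{The rules. Each structural or logical rule, except those for
$\multimap$, also has a mirror image, obtained by exchanging left with right
and $\otimes/\parr$, $1/\bot$, $\with/\oplus$, $\top/0$, $\oc/\wn$,
$\Box/\lozenge$.}
\label{fig:rules}
\end{figure}

A \emph{pre-proof} is a possibly infinite tree of rules. A \emph{box} is a
pre-proof ending with a box rule. The principal occurrence of a box is
$\oc$-like, and the rest of its conclusion is $\wn$-like. A logical rule
\emph{decomposes} its principal occurrence, and a modal rule decomposes its
context as well.

\begin{definition}[Validity]
A \emph{thread} of an infinite branch is a sequence of occurrences along a tail
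of the branch, each an immediate ancestor of the previous one. Its
\emph{trace} records its formulas, their sides, and the moments at which they
are decomposed. A trace \emph{progresses} if it is decomposed infinitely
often.\footnote{This is the condition ``infinitely often principal''
of~\cite{BS}. In \LKm{} being contracted must not count, or every $\nu$-formula
would be provable. In \LLm{} the two readings give the same valid threads.}
It is \emph{valid} if it progresses and its least recurring formula, for the
subformula order, is a $\nu$-formula recurring on the right or a $\mu$-formula
recurring on the left. A \emph{(valid) proof} is a pre-proof in which every
infinite branch has a thread with a valid trace.
\end{definition}

The \emph{dual} of a trace has the same formulas on the opposite sides. The
next fact is standard.

\begin{lemma}[Duality]\label{lem:dual}
Of a progressing trace and its dual, exactly one is valid.
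\end{lemma}
\begin{proof}
Decompositions reach only finitely many formulas from a given one (its
Fischer--Ladner closure). After dropping a prefix, every formula of the trace
therefore recurs. Let $F$ be one of least size. It is a fixed-point formula,
since otherwise it would be decomposed into a smaller one.

If $K'$ follows $K$ in the trace, each subformula $F$ of $K'$ comes from a
subformula $F$ of $K$ with the same polarity, where being on the left counts as
one reversal. This is clear unless $K=\sigma Y.L$ and $K'=L[K/Y]$. In that case
$F$ is too small to contain a substituted copy of $K$ properly. So it lies in
$L$ or in such a copy, and the copies are in positive position.

Going backwards from the places where the trace is $F$ itself, we see that $F$
is a subformula of every formula of the trace, and that the trace always meets
$F$ on the same side. Exactly one of the two sides gives validity. \qed
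\end{proof}

\subsection{The (mcut) reduction steps}

A \emph{multicut} has finitely many \emph{premises}, by which we mean the
subproofs above it. An occurrence \emph{of} a premise is an occurrence in its
end sequent. Some of these are \emph{external}: they make up the conclusion of
the multicut. The others are \emph{internal}. They are matched in \emph{cut
pairs} $\{x,\bar x\}$, which carry the same formula on opposite sides. With the
premises as vertices and the cut pairs as edges, a multicut is required to be a
tree. Deleting the edge $\{x,\bar x\}$ leaves two components. We write $\C_x$
for the one containing $\bar x$, and say that $x$ \emph{faces} the premises in
$\C_x$.

\begin{definition}[Steps]\label{def:steps}
A step removes the last rule of some premises of a multicut, called
\emph{active}. It replaces the multicut by finitely many \emph{emitted} rules,
with at most two \emph{resulting} multicuts on top.
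\begin{description}
\item[\st{cut}] A premise ending with a cut is replaced by its two immediate
subproofs, joined by a new cut pair.
\item[\st{ax}] An axiom with occurrences $x,y$ is deleted. If both are
internal, $\{\bar x,\bar y\}$ becomes a cut pair. If only $x$ is internal,
$\bar x$ becomes external in place of $y$. If neither is, the axiom is the only
premise and it is emitted.
\item[\st{key}] Both $x$ and $\bar x$ are principal in non-modal logical rules.
The two premises are replaced by their immediate subproofs, and the pair by the
pairs of matching ancestors. For $\with$ and $\oplus$, only the subproof of the
binary rule that is selected by the unary rule is kept.
\item[\st{comm}] A premise $s$ ends with a plain or structural rule whose
principal occurrence is external. The rule is emitted. Each immediate subproof
$s'$ of $s$ gives a resulting multicut, made of $s'$ and of the $\C_x$ for
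which $x$ is an internal occurrence of $s$ with an ancestor in $s'$.
\item[\st{struct}] A premise ending with a contraction (resp.\ weakening) on an
internal $x$ is replaced by its immediate subproof. The component $\C_x$ is
duplicated (resp.\ erased), and contractions (resp.\ weakenings) on its
external occurrences are emitted. In \LLm{}, $\C_x$ must consist of boxes.
\item[\st{prom}] All premises are boxes, and one of them ends with a promotion
whose principal occurrence is external. That rule is removed and emitted.
\item[\st{mod}] All premises end with modal rules. These are all removed, and
one modal rule is emitted.
\end{description}
\end{definition}

\begin{remark}
For \LLm{} these are the steps of~\cite{BS}. The steps of \LKm{} are obtained
there by erasing the exponentials from the linear ones. Promotions then
disappear, so any proof can stand for a box in \st{struct}. Each of our \LKm{}
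steps is the erasure of the linear scheme of the same name.
\end{remark}

Let $M'$ result from $M$. Each premise of $M'$ is a copy of an inactive premise
$s$ of $M$, or an immediate subproof of an active premise $s$. We call it a
\emph{child} of $s$. Likewise, the children of an occurrence are its copies or
immediate ancestors in $M'$. The following facts are read off
Definition~\ref{def:steps}.
\begin{enumerate}
\item[(F1)] Apart from the new pair in \st{cut}, every occurrence in $M'$ is
the child of exactly one occurrence in $M$. Children of external occurrences
are external.
\item[(F2)] Apart from the new pairs in \st{cut} and \st{ax}, every cut pair of
$M'$ consists of children of the two members of a cut pair of $M$.
\item[(F3)] A connected set of inactive premises is erased or copied as a
whole, together with the cut pairs between its members.
\item[(F4)] Say that the step decomposes $x$ if it removes a rule that does.
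An internal $x$ is decomposed iff $\bar x$ is. An external $x$ is decomposed
iff an emitted rule decomposes it.
\end{enumerate}

\begin{definition}[Reduction sequences]
A \emph{reduction sequence} is a finite or infinite sequence of steps
$\pi_0\rightsquigarrow\pi_1\rightsquigarrow\cdots$, where $\pi_0$ has at most
one multicut on each branch and every cut lies above a multicut. A
\emph{redex} is an applicable step. Its \emph{residuals} after another step are
the redexes formed by copies of its active premises. The sequence is
\emph{fair} if every redex of every $\pi_i$ has no residual in some later
$\pi_j$. It \emph{converges} to $\pi$ if, for every $d$, it agrees with $\pi$
up to depth $d$ from some term on.
\end{definition}

Steps act only on multicuts, so an ordinary proof is reduced by first placing a
unary multicut under its root. From now on $\pi_0$ is valid. Every premise of
every multicut in the sequence is a subproof of $\pi_0$, so it is valid too,
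and hence so is every $\pi_i$.

\section{A game on the cuts}\label{sec:game}

This section applies to both calculi.

\begin{definition}[Runs and paths]
A \emph{run} of a reduction sequence is an infinite sequence $(M_n)_{n\geq0}$
of its multicuts in which $M_{n+1}$ results from the step performed on $M_n$.
A \emph{path} is an infinite sequence of premises $s_n$ of $M_n$, each a child
of the previous one. It \emph{stalls} if only finitely many $s_n$ are active.
\end{definition}

Once a path has stalled, its premises are copies of each other, and we identify
their corresponding occurrences. The next definition asks that a stalled
premise can always put the blame on one of its cuts.

\begin{definition}[Markable run]
A run is \emph{markable} if one can mark some internal occurrences of each
$M_n$, at most one in each cut pair, so that every stalled path has an
occurrence that is marked for all large $n$.
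\end{definition}

\begin{proposition}\label{prop:main}
The rules emitted along a markable run form an infinite branch with a valid
thread.
\end{proposition}

To prove it we use the following classical result (see
Appendix~\ref{app:det}).

\begin{theorem}[Determinacy of Muller games~\cite{GH,Zielonka}]\label{thm:det}
Let two players move along the edges of a directed graph, each position
belonging to one of them, and let a player who cannot move lose. Suppose that
the positions are coloured with finitely many colours, and that the winner of
an infinite play depends only on the set of colours seen infinitely often. Then
from every position one of the players has a winning strategy.
\end{theorem}

\subsection{The game}

Fix a run and a marking. In each $M_n$ choose a premise, the \emph{pivot}:
\begin{itemize}
\item for \st{key}, an active premise whose last rule is unary (there always is
one);
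\item for \st{ax}, a neighbour of the axiom;
\item for the other steps, an active premise.
\end{itemize}
The pivot has a child in $M_{n+1}$. None of its occurrences faces the pivot,
while every other premise has exactly one occurrence that does. In each cut
pair, exactly one member faces the pivot.

\begin{definition}[Cut game]
The positions are the internal occurrences of all the $M_n$. There is a move
from $x$ in $M_n$ to $y$ in $M_{n+1}$ when $y$ is a child of $x$, or $\bar y$
is a child of $\bar x$. \emph{Refuter} moves at $x$ if $x$ faces the pivot, and
\emph{Verifier} moves otherwise. A player who cannot move loses.

An infinite play $(x_n)$ has a trace, and a dual play $(\bar x_n)$. If the
trace progresses, Verifier wins iff it is valid. If it does not, Verifier wins
iff
\begin{itemize}
\item $x_n$ is marked for all large $n$, or
\item neither $(x_n)$ nor $(\bar x_n)$ is marked for all large $n$, and $x_n$
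is eventually on the right.
\end{itemize}
A position is \emph{false} if Refuter has a winning strategy from it.
\end{definition}

By (F2), the moves from $x$ lead just to its internal children, unless $x$
belongs to a deleted axiom. In that case a move leads to an occurrence of the
same formula on the same side. So a play does have a trace, and by (F4) the
dual play has the dual trace.

\begin{example}
In a key step on $F\otimes G$, Refuter chooses between $F$ and $G$ on the side
where they go to different premises. Verifier chooses on the side where they
stay together. In a contraction step, Verifier chooses between the two
ancestors of the contracted occurrence, and each duplicated premise has one
occurrence at which Refuter chooses a copy. Each erased premise has an
occurrence at which Refuter is stuck.
\end{example}

\begin{lemma}\label{lem:one}
In each cut pair, exactly one occurrence is false.
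\end{lemma}
\begin{proof}
The map $x\mapsto\bar x$ preserves moves and exchanges the owners of positions.
It also exchanges the winners of infinite plays. For progressing plays this is
Lemma~\ref{lem:dual}. For the others, the side is eventually constant, and $x_n$
and $\bar x_n$ are never both marked. Hence $\bar x$ is false iff Verifier has
a winning strategy from $x$.

Colour a position $y$ by its formula, its side, whether it is decomposed, and
whether each of $y$ and $\bar y$ is marked. Finitely many colours are reachable
from $x$, and the recurring colours determine the winner. By
Theorem~\ref{thm:det}, exactly one player has a winning strategy from $x$. \qed
\end{proof}

\subsection{Following Refuter}

\begin{lemma}[False path]\label{lem:path}
There is a path $(s_n)_{n\geq0}$ with the following property. Every infinite
sequence $(x_n)_{n\geq m}$ of internal occurrences, with $x_n$ in $s_n$ and
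$x_{n+1}$ a child of $x_n$, is a play won by Refuter.
\end{lemma}
\begin{proof}
We build $s_n$ together with a winning strategy for Refuter from each of its
internal occurrences. We ensure that whenever an internal occurrence $x'$ of
$s_{n+1}$ is a child of $x$, the strategy of $x$ allows the move to $x'$, and
we give $x'$ the continuation of that strategy. This yields the lemma. Since
every move of Verifier is allowed, only an occurrence of $s_n$ facing the pivot
needs attention.

If $M_0$ has $k$ premises, it has $k-1$ cut pairs. By Lemma~\ref{lem:one}, only
$k-1$ internal occurrences are not false. Let $s_0$ be a premise containing
none of them, and choose the strategies. Given $s_n$, there are three cases.
\begin{itemize}
\item \emph{$s_n$ is the pivot.} Let $s_{n+1}$ be its child. In \st{cut} there
are two children: take the one in which the new occurrence is false, and choose
a winning strategy for that occurrence.
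\item \emph{$s_n$ is a deleted axiom.} This cannot happen. Let $x$ be its
occurrence facing the pivot, and $y$ the other one. If $y$ is external, Refuter
is stuck at $x$, so $x$ is not false. If $y$ is internal, the only move from
$x$ leads to the child of $\bar y$, and the only move from $y$ leads to the
child of $\bar x$. These two children would both be false, yet they form a cut
pair.
\item \emph{Otherwise,} let $x$ be the occurrence of $s_n$ facing the pivot.
Its strategy selects a child $x'$ of $x$. Let $s_{n+1}$ be the premise
containing $x'$. Then $x$ has no other child in $s_{n+1}$. Indeed, two children
in one premise arise only by removing a contraction or a unary rule for
$\otimes$, $\parr$ or $\multimap$, and an active premise ending with such a
rule is the pivot. \qed
\end{itemize}
\end{proof}

\begin{proof}[of Proposition~\ref{prop:main}]
Take the path $(s_n)$ of Lemma~\ref{lem:path}. If it stalled, it would have an
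internal occurrence that is eventually always marked and never decomposed.
That is a play won by Verifier, which is impossible.

So the path climbs an infinite branch of the valid proof $s_0$. A valid thread
of that branch gives occurrences $x_n$ of $s_n$, for $n\geq m$, each a child of
the previous one. Their trace is that of the thread up to repetitions, so it is
valid. If all the $x_n$ were internal, they would again form a play won by
Verifier. Hence $x_n$ is external for all large $n$, by (F1).

These external occurrences are joined by the ancestor relation of the emitted
rules, and by (F4) those rules decompose them infinitely often. So infinitely
many rules are emitted, and the $x_n$ lie on a valid thread of the branch that
these rules form. \qed
\end{proof}

\begin{corollary}[Convergence]\label{cor:conv}
If every multicut that appears in a reduction sequence is eventually reduced,
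and every run is markable, then the sequence converges to a cut-free valid
proof.
\end{corollary}
\begin{proof}
The multicuts of the sequence form a finitely branching forest, in which the
successors of a multicut are those resulting from it. A resulting multicut lies
at least as deep in the proof as the one it comes from.

Suppose that infinitely many of them lie at depth at most $d$. Finitely many
roots of the forest do, so K\"onig's lemma gives a run that stays at depth at
most $d$. This run emits finitely many rules, contradicting
Proposition~\ref{prop:main}. So from some term on there is no multicut at depth
at most $d$. There is no cut there either, since cuts stay above multicuts.
Thus the sequence converges to a cut-free pre-proof.

An infinite branch of the limit is either a branch of $\pi_0$ that meets no
multicut, or it ends with the rules emitted along a run. In both cases it has a
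valid thread. \qed
\end{proof}

\section{Cut-elimination for \LLm{}}\label{sec:LL}

\begin{theorem}[Cut-elimination for \LLm{}]\label{thm:LL}
Every fair reduction sequence starting from a valid \LLm{} proof converges to a
cut-free valid proof.
\end{theorem}

We shall mark the occurrence, if any, that keeps a premise from being active.
The definition and the two lemmas below hold for both calculi.

\begin{definition}[Waiting]
A premise $s$ \emph{waits on} its internal occurrence $x$ in these cases.
\begin{enumerate}
\item[(a)] $s$ ends with a plain rule on $x$, and $\bar x$ is not principal in
a logical rule.
\item[(b)] $s$ is a box, and $x$ is its leftmost $\wn$-like internal occurrence
such that $\C_x$ contains a non-box.
\item[(c)] $s$ is a box to which \textup{(b)} does not apply, and $x$ is its
principal occurrence.
\item[(d)] In \LLm{} only: $s$ ends with a structural rule on $x$, and $\C_x$
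contains a non-box.
\end{enumerate}
A premise waits on at most one occurrence. If it waits on none, it is
\emph{ready}.
\end{definition}

\begin{lemma}[Components of boxes]\label{lem:boxes}
Let $x$ be a $\wn$-like internal occurrence of $s$ such that $\C_x$ consists of
boxes.
\begin{enumerate}
\item The principal occurrence of each box of $\C_x$ faces $s$. If $x$ is a
$\Box$- or $\lozenge$-formula, all these boxes end with modal rules.
\item A step in which $s$ is inactive leaves $\C_x$ unchanged in every child of
$s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The occurrence $\bar x$ is $\oc$-like, so it is principal in its box, whose
other occurrences are $\wn$-like. If $x$ is a $\Box$- or $\lozenge$-formula,
the rule is modal and its context consists of such formulas too. Continue by
induction on the distance from $s$.

(2) By (1), a box of $\C_x$ could be active only in \st{mod}, or in a key step
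with $s$. In both cases $s$ would be active. Now apply (F3) to
$\C_x\cup\{s\}$. \qed
\end{proof}

\begin{lemma}[Properties of waiting]\label{lem:wait}
\begin{enumerate}
\item At most one member of a cut pair is waited on.
\item A ready premise is active in some redex.
\item Along a stalled path, from some point on, at most one occurrence is ever
waited on.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the pair is not a $\wn$-like occurrence with a $\oc$-like one, only (a)
can apply, and it cannot apply to both members. Otherwise let $\bar x$ be the
$\oc$-like member. It can be waited on only by (c). Then $\bar x$ is principal
and $\C_x$ consists of boxes, which excludes (a), (b) and (d) for $x$.

(2) For a non-box, one of \st{cut}, \st{ax}, \st{key}, \st{comm}, \st{struct}
applies by definition. If a box is ready, then all premises are boxes and its
principal occurrence is external. So \st{prom} applies or, by
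Lemma~\ref{lem:boxes}(1), \st{mod} does.

(3) A non-box can wait only on its principal occurrence. For a stalled box, the
set of $\wn$-like internal $x$ such that $\C_x$ contains a non-box can only
shrink, by Lemma~\ref{lem:boxes}(2). It is therefore eventually constant. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:LL}]
A multicut with $k$ premises has $k-1$ cut pairs, so by Lemma~\ref{lem:wait}(1)
it has a ready premise. It therefore has a redex, and by fairness it is
eventually reduced.

In a run, mark the occurrences that are waited on. By Lemma~\ref{lem:wait}(1,3)
and Corollary~\ref{cor:conv}, it suffices to show that once a path $(s_n)$ has
stalled, $s_n$ is never ready.

Suppose that $s_n$ is ready. It is not a box, since then all premises would be
boxes and $s_n$ would be active in the only redex of $M_n$. We claim that the
redex of $s_n$ has a residual in $M_{n+1}$ in which $s_{n+1}$ is active.
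\begin{itemize}
\item For \st{cut}, \st{ax} and \st{comm}, the redex depends only on $s_n$.
\item For \st{struct}, use Lemma~\ref{lem:boxes}(2).
\item For \st{key}, the other premise is active in no other redex. So it is
inactive, and by (F3) it is copied together with $s_n$.
\end{itemize}
In particular $s_{n+1}$ is ready. By induction the redex has a residual
forever, contradicting fairness. \qed
\end{proof}

\section{Cut-elimination of \LKm{}}\label{sec:LK}

In \LKm{} two contractions can keep duplicating each other, so the steps must
be chosen with some care. We let a token decide which premise acts, in the
spirit of the token machines for normalisation in ludics~\cite{Curien}. It
plays the part that orientations of cuts play in~\cite{DJS}.

\begin{definition}[Token strategy]
Each multicut carries a token on one of its premises. To reduce the multicut:
\begin{enumerate}
\item As long as the premise holding the token waits on some $x$, pass the
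token to the premise containing $\bar x$.
\item When the token is on a ready premise $r$, perform the step in which $r$
is active.
\item In each resulting multicut, put the token on the first child of $r$. If
$r$ is a deleted axiom, put it on the child of its first neighbour.
\end{enumerate}
Multicuts are reduced in the order of their creation, starting from a unary
multicut under the root of the given proof.
\end{definition}

By Lemma~\ref{lem:wait}(1) the token never crosses an edge back during the
first phase. Since a multicut is a finite tree, that phase ends. The second
phase is possible by Lemma~\ref{lem:wait}(2). So is the third, because in
\LKm{} an active premise other than an axiom has a child in every resulting
multicut.

\begin{theorem}[Cut-elimination for \LKm{}]\label{thm:LK}
From every valid \LKm{} proof, the token strategy converges to a cut-free valid
proof of the same sequent. In particular, the reduction system of \LKm{} is
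infinitary weakly normalising.
\end{theorem}
\begin{proof}
Every multicut is eventually reduced, so by Corollary~\ref{cor:conv} it
suffices to show that every run is markable. Let $r_n$ be the premise on which
the token stops in $M_n$, and mark the occurrences that face $r_n$. There is
exactly one in each cut pair.

Consider a path $(s_n)$ after it has stalled. Since $r_n$ is active,
$s_n\neq r_n$, and $s_n$ has exactly one marked occurrence $x_n$. All active
premises lie in $\C_{x_n}$, so by (F3) the components behind the other
occurrences of $s_n$ are copied unchanged. In $M_{n+1}$ the token therefore
starts on $s_{n+1}$ or in $\C_{x_n}$.

If the token does not visit $s_{n+1}$, it stays in $\C_{x_n}$, and
$x_{n+1}=x_n$. If it does, it leaves through the occurrence on which $s_{n+1}$
waits and does not come back, so $x_{n+1}$ is that occurrence. By
Lemma~\ref{lem:wait}(3), there is thus an occurrence $x$ such that
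$x_{n+1}\in\{x_n,x\}$ for all large $n$. Hence $x_n$ is eventually constant, as
required. \qed
\end{proof}

\section{Conclusion}

Both cut-elimination theorems of~\cite{BS} follow from
Proposition~\ref{prop:main}, which rests on the tree shape of multicuts and on
the duality of threads. Compared with the route
through~\cite{BS,Saurin,BDS}, the three translations and their simulation
lemmas are gone, and productivity and validity are no longer proved separately.
Compared with~\cite{CL}, there are no reducibility candidates, and axioms,
structural rules and modalities are treated as primitives.

Determinacy serves only to prove correctness. The token strategy is effective,
and each of its steps inspects only the last rules of finitely many subproofs.
As in~\cite{BS}, nothing is claimed about regularity: the limit of a circular
proof need not be circular. It would be interesting to know whether the game
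can help to extend the procedure of~\cite{AK}, which does produce circular
proofs, beyond the alternation-free fragment.

\appendix

\section{Appendix on Section~\ref{sec:game}: proof of
Theorem~\ref{thm:det}}\label{app:det}

We recall the argument of~\cite{Zielonka}, by induction on the number of
colours. With no colours there are no positions. Otherwise, call $P$ the player
who wins when all colours recur, and $Q$ the other one. Let $U$ be the set of
positions from which $Q$ has no winning strategy. At a position of $U$, all
moves of $Q$ stay in $U$, and $P$ has a move that stays in $U$. We show that
$P$ wins from $U$.

For a colour $c$, let $A_c$ be the set of positions of $U$ from which $P$ can
force, inside $U$, a visit to $c$ or to a position where $Q$ is stuck. Let
$B_c=U\setminus A_c$. The colour $c$ does not occur in $B_c$, so the game
restricted to $B_c$ is determined by induction. Player $P$ can leave $B_c$ only
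by leaving $U$. A winning strategy for $Q$ in the restricted game would
therefore extend to the whole game, which is impossible from $U$. So $P$ wins
the restricted game from all of $B_c$.

Now $P$ keeps a current colour $c$. While the play is in $B_c$, she follows a
winning strategy of the restricted game. Once it is in $A_c$, she forces a
visit to $c$, lets one more move be played inside $U$, and passes to the next
colour in cyclic order. She is never stuck. An infinite play either remains in
some $B_c$, following a winning strategy, or sees every colour infinitely
often. In both cases $P$ wins. \qed

\end{document}
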